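\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Vs}{\mathcal{V}^{\mathrm{SAOB}}}
\newcommand{\Vm}{\mathcal{V}^{\mathrm{MC}}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Limits on the Efficient Approximation of\\ Multilevel Best Linear Unbiased Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
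\maketitle

\begin{abstract}
The sample allocation optimal best linear unbiased estimator (SAOB) of Schaden and Ullmann is the best linear unbiased way to combine $L$ correlated models within a given budget. It is defined by an optimization over $2^L-1$ model groups. We determine how well this optimum can be approximated in polynomial time. Nested groups lose at most a factor $L$ in variance, and plain Monte Carlo loses at most the condition number of the model covariance matrix. We prove that both factors are essentially optimal, simultaneously. For every $\epsilon>0$ it is NP-hard to decide whether plain Monte Carlo is an SAOB or the SAOB has an $L^{1-\epsilon}$ times smaller variance, even if the condition number is at most $L^{1+\epsilon}$. Unless $\mathrm{NP}=\mathrm{RP}$, no efficient algorithm, however adaptive or nonlinear, improves on Monte Carlo by even one percent on all instances of the second kind. In contrast, geometrically growing model costs admit a fully polynomial approximation scheme. The main tool is a new hardness theorem for sparse null vectors that is stable in $\ell_1$.
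\end{abstract}

\section{Introduction}

Many tasks in uncertainty quantification come down to estimating the mean of an expensive model output. Cheaper, correlated models are usually available, such as coarse discretizations, simplified physics or learned surrogates. Multilevel Monte Carlo (MLMC) \cite{Giles}, multifidelity Monte Carlo \cite{PWG} and approximate control variates \cite{GGEJ} reduce the variance by evaluating prescribed groups of these models at common inputs. The multilevel best linear unbiased estimator (BLUE) of Schaden and Ullmann \cite{SU20} admits all $2^L-1$ groups of $L$ models. Its optimally allocated version, the SAOB, is the benchmark of the field. It has the smallest variance among linear unbiased estimators \cite{SU20}, and its cost is bounded by that of MLMC and of Richardson extrapolation estimators \cite{SU21}. It is also minimax among all estimators with a nonadaptive design \cite{MultiPPI}.

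These results presuppose that the optimal allocation can be found. The known semidefinite and second-order cone formulations \cite{CWW,MultiPPI} have variables for every admitted group. Scalable methods therefore restrict the groups, for example to nested ones \cite{RQ}, or search only some of the subsets \cite{Dixon}. The optimal choice of groups and sample numbers is listed as an open problem in \cite{GJE}. We know of no earlier lower bound for this problem.

We show that in general the benchmark cannot be reached, or even approached, efficiently. Let $C$ be the model covariance matrix. Elementary constructions come within a factor $\min\{L,\cond(C)\}$ of the optimal variance, and we prove that the exponent one of this factor cannot be lowered unless $\mathrm P=\mathrm{NP}$. The obstruction is not specific to linear estimators. On our instances the SAOB gains a factor $L^{1-\epsilon}$ over Monte Carlo (MC), and no efficient sampling algorithm can guarantee any fixed fractional gain unless $\mathrm{NP}=\mathrm{RP}$.

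The selection of a group is related to sparse approximation. That problem is NP-hard \cite{Nat}, and it was long known to be inapproximable within $2^{\log^{1-\epsilon}N}$ for $N$ unknowns unless NP has quasi-polynomial algorithms \cite{ABSS,AK,FKT}. Recently the factor $N^{1-\epsilon}$ was reached for the binary nearest codeword problem by Song (see \cite{Gao}), and for the minimum distance of a linear code over every field by Hair and Sahai \cite{HS}. The latter is the closest earlier result, and we claim no novelty for the hardness of exact sparsity. Such statements concern exact solutions, however. Turning them into statements about variances by Cramer's rule gives covariance matrices with exponentially large condition numbers, whose relevant structure is destroyed by exponentially small noise. We need a statement that is stable under noise, with a loss of only $N^{\epsilon}$, and we prove it without using those results.

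Several ingredients of the proof are borrowed. Signed measures with consistent marginals and a recursion on their dimension appear in \cite{ABSS,DKRS}. We use the expanders of \cite{GUV}, their linearity in characteristic two \cite{CI}, and their $\ell_1$ isometry property \cite{BGIKS}. Further ideas come from expander decoding \cite{SS}, the bivariate test of \cite{AS}, and gap amplification with dispersers \cite{Zuck}. The central new step is a stable gluing lemma for sparse signed measures on a tensor product.

This paper makes three contributions: $(i)$ a sharp inapproximability theorem for the SAOB (Theorem~\ref{thm:main}), $(ii)$ its extension to all efficient adaptive and nonlinear estimators (Theorem~\ref{thm:adaptive}), and $(iii)$ the stable hardness theorem behind both (Theorem~\ref{thm:null}).

Section~\ref{sec:problem} recalls the estimators. Section~\ref{sec:upper} gives the matching upper bounds and an approximation scheme for multilevel hierarchies. Section~\ref{sec:lower} derives the lower bounds from Theorem~\ref{thm:null}, which is proved in Section~\ref{sec:construction}. We conclude in Section~\ref{sec:conclusions}. Three lemmas are proved in the appendices.

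\section{Problem formulation}\label{sec:problem}

Let $Z=(Z_1,\dots,Z_L)^T$ be a vector of model outputs with unknown mean $\mu$ and known positive definite covariance matrix $C=(c_{\ell j})$. One evaluation of $Z_\ell$ costs $w_\ell$, where $0<w_1\le\dots\le w_L$. We want to estimate $\mu_L$ with a budget $p$. The data $(C,w,p)$ are rational. We write $[k]=\{1,\dots,k\}$ and $\|\beta\|_C^2=\beta^TC\beta$. The number of nonzero entries of $x$ is $\|x\|_0$, and $\cond(C)$ is the spectral condition number.

\subsection{Linear unbiased estimators}

A \emph{model group} is a nonempty set $S\subseteq[L]$, and its cost is $W_S=\sum_{\ell\in S}w_\ell$. For each group choose a number $m_S$ of independent inputs $\omega_i^S$ and a vector $\beta^S\in\R^L$ supported in $S$, with $\beta^S=0$ if $m_S=0$. If $\sum_S\beta^S=e_L$, then
\[
\widehat\mu=\sum_S\frac1{m_S}\sum_{i=1}^{m_S}(\beta^S)^TZ(\omega_i^S)
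\]
is unbiased for $\mu_L$, and
\begin{equation}\label{eq:var}
\operatorname{Var}(\widehat\mu)=\sum_S\frac{\|\beta^S\|_C^2}{m_S},\qquad
\operatorname{Cost}(\widehat\mu)=\sum_Sm_SW_S .
\end{equation}
Plain MC uses the single group $\{L\}$. Its variance is $\Vm=c_{LL}w_L/p$ when $p/w_L$ is an integer, and we use this formula as the definition of $\Vm$.

\subsection{Sample allocation optimal BLUE}

An SAOB minimizes the variance in \eqref{eq:var} subject to $\operatorname{Cost}(\widehat\mu)\le p$. We denote the minimum by $\Vs$. For a family $\mathcal F$ of groups let
\begin{equation}\label{eq:J}
J_{\mathcal F}=\min\Big\{\sum_{S\in\mathcal F}\sqrt{W_S}\,\|\beta^S\|_C:\ \sum_{S\in\mathcal F}\beta^S=e_L,\ \supp\beta^S\subseteq S\Big\},
\end{equation}
and write $J$ if $\mathcal F$ contains all groups. By the Cauchy--Schwarz inequality, $J_{\mathcal F}^2/p$ is the optimal variance with groups in $\mathcal F$ and real sample numbers \cite[Section 2.3]{SU21}. A basic solution of the linear program that rescales the $\beta^S$ uses at most $L$ groups. Rounding up therefore costs at most $p_0=L\sum_\ell w_\ell$, and
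\[
J^2/p\le\Vs\le J^2/(p-p_0)\qquad\text{for }p>p_0 .
\]
Problem \eqref{eq:J} is a second-order cone program. It can be solved to relative accuracy $\delta$ in time polynomial in $|\mathcal F|$, the input length and $\log(1/\delta)$ \cite{GLS}. The difficulty lies in the number of groups.

\section{Upper variance bounds}\label{sec:upper}

The bounds in this section are elementary. They identify the factors that the lower bounds have to match.

\begin{proposition}[Loss of Monte Carlo]\label{prop:mc}
We have $\Vm\le\cond(C)\,J^2/p\le\cond(C)\,\Vs$.
\end{proposition}

\begin{proof}
Every $\beta$ satisfies $|\beta_L|\le (C^{-1})_{LL}^{1/2}\|\beta\|_C$. Groups with $\beta^S_L\ne0$ cost at least $w_L$, and $\sum_S\beta^S_L=1$. Hence $J^2\ge w_L/(C^{-1})_{LL}\ge c_{LL}w_L/\cond(C)$.
\end{proof}

We measure the overlap of the costs by $\kappa=\max_kW_{[k]}/w_k\le L$.

\begin{proposition}[Nested and almost nested groups]\label{prop:nested}
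The family $\mathcal F=\{[1],\dots,[L]\}$ satisfies $J_{\mathcal F}^2\le\kappa J^2$. For $0<\delta<1$ there is an explicit family $\mathcal F_\delta$ of at most $L(\kappa/\delta)^\kappa$ groups with $J_{\mathcal F_\delta}^2\le(1+\delta)J^2$.
\end{proposition}

\begin{proof}
A vector $\beta^S$ may be moved to any larger group, and vectors in the same group may be added by the triangle inequality. Enlarging $S$ to $[\max S]$ multiplies its cost by at most $\kappa$, which proves the first claim.

Let $t=\lceil\kappa\ln(\kappa/\delta)\rceil$, and let $\mathcal F_\delta$ consist of the groups $S$ that contain all indices up to $\max S-t$. There are at most $L2^{t-1}\le L(\kappa/\delta)^\kappa$ of them. Since $W_{[k-1]}\le(1-1/\kappa)W_{[k]}$, we have $W_{[k-t]}\le(\delta/\kappa)W_{[k]}\le\delta w_k$ for $k>t$. Every group is thus contained in a member of $\mathcal F_\delta$ that costs at most $1+\delta$ times as much.
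\end{proof}

If $w_\ell\simeq2^{\gamma\ell}$ with $\gamma>0$, as for the mesh hierarchies in \cite{SU21}, then $\kappa$ is bounded. In this case Proposition~\ref{prop:nested} is a fully polynomial approximation scheme for $J^2$ and for the allocation.

\section{Lower complexity bounds}\label{sec:lower}

Both lower bounds rest on the following theorem.

\begin{theorem}[Stable hardness of sparse null vectors]\label{thm:null}
Fix $0<\epsilon<1/2$. A deterministic polynomial-time algorithm maps each 3-CNF formula $\Phi$ to a matrix $B$ with entries in $\{0,\pm1\}$ and $N\ge|\Phi|$ columns, a vector $u\in\{0,1\}^N$, and an integer $K\in[N^{1-\epsilon},N]$. Each row and each column of $B$ has at most $N^\epsilon$ nonzero entries, and the following holds.
\begin{itemize}
\item[$(i)$] If $\Phi$ is unsatisfiable, then $|u^Tx|\le N^\epsilon\|Bx\|_1$ for all $x\in\R^N$ with $\|x\|_0\le K$.
\item[$(ii)$] If $\Phi$ is satisfiable, there are $M\le N$ nonnegative integer vectors $x^1,\dots,x^M$ with $Bx^j=0$, $u^Tx^j=1$ and $\|x^j\|_1\le N^\epsilon$. Their average $\bar x$ satisfies $\|\bar x\|_\infty\le N^{\epsilon-1}$.
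\end{itemize}
\end{theorem}

Here $|\Phi|$ is the number of variables plus the number of clauses. We pad $\Phi$ whenever it needs to be large.

\subsection{Sample allocation problem}

\begin{theorem}[Hardness of the SAOB]\label{thm:main}
Fix $0<\epsilon<1$. A deterministic polynomial-time algorithm maps each 3-CNF formula $\Phi$ to integer data $(C,w,p)$ with
\[
I\preceq C\preceq L^{1+\epsilon}I,\qquad w_1=\dots=w_{L-1}=1,\qquad w_L\le L,\qquad p=L^2w_L,
\]
such that
\begin{itemize}
\item[$(i)$] if $\Phi$ is unsatisfiable, then $\Vs=\Vm$;
\item[$(ii)$] if $\Phi$ is satisfiable, then $\Vs\le L^{-1+\epsilon}\,\Vm$.
\end{itemize}
The same is true with $J^2/p$ in place of $\Vs$.
\end{theorem}

\begin{proof}
We may take $\epsilon$ rational. Apply Theorem~\ref{thm:null} with $\epsilon/6$, and put $s=\lceil N^{\epsilon/6}\rceil$, $L=N+1$ and $w_L=K$. Extend $B$ by a zero column, and regard $u$ and the $x^j$ as vectors in $\R^L$ with last entry zero. Define
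\[
v=u+\lceil\sqrt K\rceil e_L,\qquad C=I+vv^T+Ks^3B^TB .
\]
Then $K\le v_L^2\le4K$, $c_{LL}=1+v_L^2$ and $\|B\|_2\le s$. For large $N$ this gives $I\preceq C\preceq7Ns^5I\preceq L^{1+\epsilon}I$.

$(i)$ Let $a=Ce_L/c_{LL}$. We claim that every group $S$ satisfies
\begin{equation}\label{eq:cert}
(a^T\beta)^2\le\frac{W_S}{Kc_{LL}}\,\|\beta\|_C^2\qquad\text{for all $\beta$ supported in $S$}.
\end{equation}
If $W_S\ge K$, this is the Cauchy--Schwarz inequality. Otherwise $L\notin S$ and $W_S=|S|<K$. The vector $B\beta$ then has at most $s|S|$ nonzero entries, so
\[
(u^T\beta)^2\le s^2\|B\beta\|_1^2\le s^3|S|\,\|B\beta\|_2^2\le\frac{|S|}K\|\beta\|_C^2 .
\]
Since $a^T\beta=v_Lu^T\beta/c_{LL}$ and $v_L^2\le c_{LL}$, the claim follows. For all admissible coefficients in \eqref{eq:J} we obtain
\[
1=\sum_Sa^T\beta^S\le(Kc_{LL})^{-1/2}\sum_S\sqrt{W_S}\,\|\beta^S\|_C .
\]
Thus $J^2/p\ge\Vm$, and plain MC attains this value.

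$(ii)$ Use the decomposition
\[
e_L=\beta^0+\sum_{j=1}^M\beta^j,\qquad \beta^0=e_L-v_L\bar x,\qquad\beta^j=\frac{v_L}Mx^j .
\]
We have $v^T\beta^0=0$, $B\beta^0=0$ and $\|\bar x\|_2^2\le\|\bar x\|_1\|\bar x\|_\infty\le s^2/N$. Hence $\|\beta^0\|_C^2\le5s^2$. Also $\|\beta^j\|_C^2\le2v_L^2s^2/M^2$, and $\beta^j$ is supported in a group of cost at most $s$.

Take $\lfloor p/(4N)\rfloor$ samples of the full group for $\beta^0$, and $\lfloor p/(2Ms)\rfloor$ samples for each $\beta^j$. The total cost is at most $p$. If two of the groups coincide, pooling their samples does not increase the variance. Using $N\le Ks\le v_L^2s$, we find
\[
\Vs\le\frac{40Ns^2+8v_L^2s^3}{p}\le\frac{48v_L^2s^3}p\le\frac{48s^4}N\,\Vm\le L^{-1+\epsilon}\,\Vm
\]
for large $N$.
\end{proof}

\begin{remark}[Sharpness]
Propositions~\ref{prop:mc} and~\ref{prop:nested} approximate $J^2$ within $\min\{L,\cond(C)\}$. By Theorem~\ref{thm:main}, the factor $\min\{L,\cond(C)\}^{1-\epsilon}$ is NP-hard for every $\epsilon>0$. Adding independent models of unit cost and variance changes neither $\Vs$ nor $\cond(C)$, so this remains true when $\cond(C)\le L^\theta$ for any fixed $\theta>0$. All numbers in the instances are polynomially bounded.
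\end{remark}

\subsection{Adaptive and nonlinear estimators}

One might hope to match the SAOB without computing it. To rule this out we consider general \emph{sampling algorithms}. Such an algorithm is randomized and receives $(C,w,p)$. Independent inputs $\omega_1,\omega_2,\dots$ are available. In each step the algorithm chooses a pair $(\ell,i)$, depending on everything it has seen, pays $w_\ell$, and reads $Z_\ell(\omega_i)$ to a fixed polynomial number of binary places. It pays at most $p$ in total and returns an arbitrary estimate $\widehat\mu$. It is \emph{efficient} if its running time is polynomial in $p$ and in the total length of the data and the values read.

\begin{theorem}[Hardness of improving on Monte Carlo]\label{thm:adaptive}
Fix $\epsilon,\delta\in(0,1)$. Suppose that an efficient sampling algorithm satisfies
\[
\mathbb E[(\widehat\mu-\mu_L)^2]\le(1-\delta)\,\Vm\qquad\text{for all }\mu\in\R^L
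\]
whenever $Z\sim N(\mu,C)$, $\cond(C)\le L^{1+\epsilon}$ and $\Vs\le L^{-1+\epsilon}\Vm$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
Given $\Phi$, construct the instance of Theorem~\ref{thm:main}. Draw $\theta\sim N(0,2\Vm/\delta)$, and run the algorithm on simulated models with mean $\mu=\theta a$. Note that $\mu_L=\theta$. Let $S_i$ be the set of models evaluated at $\omega_i$ by the end of the run. Accept $\Phi$ if some $S_i$ violates \eqref{eq:cert}, that is, if
\[
a_{S_i}^TC_{S_i,S_i}^{-1}a_{S_i}>W_{S_i}/(Kc_{LL}).
\]
This can be tested exactly in polynomial time. An unsatisfiable formula is never accepted.

Let $\Phi$ be satisfiable. Condition on the algorithm's random bits and on the exact values of all its evaluations. The rule that selects the evaluations does not depend on $\theta$, so the likelihood is the product of the Gaussian densities of the vectors $Z_{S_i}(\omega_i)$. The posterior of $\theta$ is therefore Gaussian with precision
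\[
\frac{\delta}{2\Vm}+\sum_ia_{S_i}^TC_{S_i,S_i}^{-1}a_{S_i}.
\]
If $\Phi$ is rejected, the sum is at most $p/(Kc_{LL})=1/\Vm$. The mean square error is at least the expected posterior variance, so
\[
(1-\delta)\Vm\ge\mathbb P(\text{reject})\,\frac{\Vm}{1+\delta/2}.
\]
Hence $\Phi$ is accepted with probability at least $\delta/2$.

It remains to carry out the simulation with finitely many bits. At most $pL$ values are needed. Each is Gaussian with a density bounded by one and with polynomially bounded variance. Their rounded values can thus be generated in polynomial time up to total variation distance $\delta/4$. We reject if the time bound or the budget is exceeded. This is an RP algorithm for 3-SAT.
\end{proof}

\begin{remark}[Sparse least squares]
With $s$ as above, consider
\[
f(x)=\|x\|_2^2+16s^2(u^Tx-1)^2+16Ks^5\|Bx\|_2^2,\qquad x\in\R^N .
\]
Its Hessian $H$ has $\cond(H)\le33Ns^7$. If $\Phi$ is satisfiable, then $f(x^1)\le s^2$ and $\|x^1\|_0\le s$. Otherwise $f\ge4s^2$ on all $K$-sparse vectors, as one sees by distinguishing $|u^Tx|\le1/2$ from $|u^Tx|>1/2$. For every $\gamma>0$ it is therefore NP-hard to come within a factor two of the best $k$-sparse objective value using $k\cond(H)^{1-\gamma}$ nonzero entries. This matches the linear dependence on the condition number in \cite{AxS}. See \cite{LMW} for earlier work on this barrier.
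\end{remark}

\section{Construction of the hard instances}\label{sec:construction}

We first describe satisfying assignments by linear equations on a signed measure over $\F_2^n$. This system has exponential size. We then repeatedly replace measures on large spaces by consistent families of measures on smaller spaces, until the size is polynomial. A final step amplifies the gap.

The notation from here on is independent of Sections~\ref{sec:problem} and~\ref{sec:upper}. A \emph{measure} is a real-valued function on a finite set, with arbitrary signs. Its image under a map $\phi$ is $(\phi\mu)(y)=\sum_{\phi(x)=y}\mu(x)$. Taking images increases neither $\|\cdot\|_0$ nor $\|\cdot\|_1$. We write $\avg$ for a uniform average.

\subsection{Lossless families of maps}

\begin{definition}
A family $(\phi_r)_r$ of maps on a finite set $V$ is \emph{$(R,\eta)$-lossless} if $\avg_r|\phi_r(S)|\ge(1-\eta)|S|$ for all $S\subseteq V$ with $|S|\le R$. The index $r$ is called the \emph{seed}.
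\end{definition}

\begin{theorem}[{\cite[Theorem 3.3]{GUV}}]\label{thm:guv}
Let $h\ge2$, and let $g$ be an irreducible polynomial of degree $n\ge2$ over $\F_q$. Identify $\F_q^n$ with the polynomials of degree less than $n$. Then the maps
\[
\Gamma_r:\F_q^n\to\F_q^m,\qquad \Gamma_r(f)=\big((f^{h^i}\bmod g)(r)\big)_{i=0}^{m-1},\qquad r\in\F_q,
\]
form an $(h^m,\,nhm/q)$-lossless family.
\end{theorem}

We only use powers of two for $q$ and $h$. Then $\Gamma_r$ is $\F_2$-linear, and it is $\F_h$-linear if $q$ is a power of $h$. The fields and the polynomial $g$ can be constructed deterministically in time polynomial in $n$ and $\log q$ \cite{Shoup}.

For a map $\phi$ and a measure $\mu$, define the \emph{colliding mass}
\[
\col(\phi,\mu)=\|\mu\|_1-\sum_y\max_{\phi(x)=y}|\mu(x)| .
\]
It is the mass that remains when one heaviest atom is removed from each fibre.

\begin{lemma}\label{lem:lossless}
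Let $(\phi_r)_r$ be $(R,\eta)$-lossless on $V$.
\begin{itemize}
\item[$(a)$] If $\|\mu\|_0\le R$, then $\avg_r\col(\phi_r,\mu)\le\eta\|\mu\|_1$ and $\avg_r\|\phi_r\mu\|_1\ge(1-2\eta)\|\mu\|_1$.
\item[$(b)$] The family that applies $\phi_r$ to every component of $V^t$ is $(R,t\eta)$-lossless.
\item[$(c)$] Let $\eta\le1/10$, and let $F_r$ be sets whose average size $f$ satisfies $2f+1\le R$. There is a set $\X\subseteq V$ with $|\X|\le2f$ such that every $x\notin\X$ has $\phi_r(x)\in F_r\cup\phi_r(\X)$ for less than $3/5$ of the seeds.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:lossless}.
\end{proof}

\subsection{Gluing measures on a cube}\label{sec:cube}

Fix positive integers $K,k,m$ and a power of two $h$ with
\begin{equation}\label{eq:par}
h\ge2^{13},\qquad k\le h,\qquad 8m+1\le h,\qquad h^m\ge2K .
\end{equation}
Put $\F=\F_h$, $q=h^8$ and $\Sigma=\F_q^m$. Theorem~\ref{thm:guv} with $n=h$ gives a $(2K,h^{-5})$-lossless family of $\F$-linear maps $\Gamma_r:\F_q^h\to\Sigma$. Regard $\F^k$ as a subspace of $\F_q^h$. For the seeds in $\A=\F_q\times\{0,\dots,k\}$ define maps $\F^k\to\Sigma\times\F$ by
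\[
\Theta_{(r,0)}(z)=(\Gamma_rz,\ z_1+\dots+z_k),\qquad\Theta_{(r,j)}(z)=(\Gamma_rz,\ z_j),\quad j\in[k].
\]
The \emph{cube} is the tensor product over $\F$
\[
Q=\Sigma^2\otimes\F^k\otimes\F^k\otimes\F^k .
\]
Its elements are arrays indexed by $[k]^3$ with entries in $\Sigma^2$. We call the last three factors the \emph{axes}.

A \emph{plane} is a pair $P=(i,b)\in\{1,2,3\}\times\A$. The restriction $x|_P$ is obtained from $x\in Q$ by applying $\Theta_b$ along axis $i$. Two planes with different axes determine a \emph{line} $PP'$, and three determine a \emph{point}. Maps along different axes commute, so restrictions to lines and points do not depend on the order. We use the same notation for images of measures.

Each restriction from cube to plane, plane to line, or line to point acts componentwise on at most $2h^3$ copies of $\F^k$. By Lemma~\ref{lem:lossless}$(b)$, these families are $(2K,\eta)$-lossless with
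\begin{equation}\label{eq:eta}
\eta=2h^{-2}\le1/(2700k).
\end{equation}
This also holds if $j$ is fixed and only $r$ varies.

\begin{lemma}[Gluing]\label{lem:glue}
For each plane $P$ let $\mu_P$ be a measure on the space of that plane, and suppose that $\sum_P\|\mu_P\|_0\le K$. Then there is a measure $\mu$ on $Q$ with $\|\mu\|_0\le\sum_P\|\mu_P\|_0$ and
\[
\avg_P\big\|\mu_P-\mu|_P\big\|_1\le\eta^{-1}\avg_{PP'}\big\|\mu_P|_{PP'}-\mu_{P'}|_{PP'}\big\|_1 .
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:glue}.
\end{proof}

\subsection{Marginal systems}

A \emph{marginal system} is a multigraph without loops or isolated vertices, together with the following data. Each vertex $v$ has a finite label set $X_v$. Each edge $e=vv'$ has an $\F_2$-vector space $Y_e$ and maps $\phi_{e,v}:X_v\to Y_e$ and $\phi_{e,v'}:X_{v'}\to Y_e$.

There are two kinds of vertices. At a \emph{linear} vertex, $X_v$ is an $\F_2$-vector space and the maps are linear and given by matrices. At an \emph{explicit} vertex, the labels and maps are listed. Every edge has at least one linear endpoint. The \emph{dimension} of the system is the largest $\F_2$-dimension of an edge space or a linear label space. Its \emph{degree} is the largest degree of a linear vertex.

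The system is \emph{satisfiable} if there are labels $x_v$ with $\phi_{e,v}(x_v)=\phi_{e,v'}(x_{v'})$ on every edge. For a family $\mu=(\mu_v)$ of measures on the label sets, let $\|\mu\|_0$ and $\|\mu\|_1$ be the sums over all vertices. Its \emph{defect} is
\[
\dft(\mu)=\sum_{e=vv'}\|\phi_{e,v}\mu_v-\phi_{e,v'}\mu_{v'}\|_1 .
\]
The system is \emph{$(K,\Lambda)$-stable} if $\|\mu\|_1\le\Lambda\dft(\mu)$ whenever $\|\mu\|_0\le K$.

\begin{lemma}[Dimension reduction]\label{lem:reduce}
There is an absolute constant $c_0$ with the following property. Assume \eqref{eq:par}. Let $\mathcal M$ be a marginal system with $E$ edges, degree at most $D$, and dimension at most $\min\{h,\,8mk^3\log_2h\}$. In time polynomial in $h$ and in the length of its description, one can construct a marginal system $\mathcal M'$ such that
\begin{itemize}
\item[$(a)$] $\mathcal M'$ has the same explicit vertices, at most $h^{c_0}E$ edges, degree at most $h^{c_0}$, and dimension at most $16m(8m+1)k^2\log_2h$;
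\item[$(b)$] if $\mathcal M$ is satisfiable, so is $\mathcal M'$;
\item[$(c)$] if $\mathcal M$ is $(K,\Lambda)$-stable with $\Lambda\ge1$, then $\mathcal M'$ is $(K,(hD)^{c_0}\Lambda)$-stable.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:reduce}.
\end{proof}

It is essential that the losses in this lemma are polynomial in $h$, which can be much smaller than $K$. Iterating it gives a polynomial gap.

\begin{proposition}\label{prop:base}
For every $\delta>0$ there is an integer $c$ with the following property. Given a formula $\Phi$ with $n=|\Phi|\ge c$ and $K=2^\ell$ with $\ell\ge c\log_2n$, one can construct in time $K^c$ a $\{0,\pm1\}$-matrix $B_0$ and a $\{0,1\}$-vector $u_0$. The matrix has at most $K^c$ columns, each with at most $K^\delta$ nonzero entries.
\begin{itemize}
\item[$(i)$] If $\Phi$ is unsatisfiable, then $\|x\|_1\le K^\delta\|B_0x\|_1$ whenever $\|x\|_0\le K$.
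\item[$(ii)$] If $\Phi$ is satisfiable, some $\{0,1\}$-vector $x_0$ has $B_0x_0=0$, $u_0^Tx_0=1$ and $\|x_0\|_1\le K^\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Parameters.} Let $t_*\ge2^{156}$ be a constant depending on $\delta$, and assume $n\ge t_*$. Put $t_0=n$ and $t_{i+1}=t_i^{11/12}$. For each $t=t_i\ge t_*$ choose
\[
a=\lceil\ell t^{-1/6}+\log_2(t\ell)\rceil,\qquad h=2^a,\qquad m=\lceil2\ell/a\rceil,\qquad k=\lceil t^{1/3}\rceil .
\]
For large $c$ we have $a\le\ell$. Hence $2\ell\le am\le3\ell$, $8m+1\le25t^{1/6}$, $k\le2t^{1/3}$ and $h\ge t\ell$. Thus \eqref{eq:par} holds, and Lemma~\ref{lem:reduce} applies to systems of dimension at most $t\ell$. The new dimension is at most $4800\,t^{5/6}\ell\le t^{11/12}\ell$.

\emph{Initial system.} Take $q,\Sigma,\Gamma_r$ from Section~\ref{sec:cube} with the parameters for $t_0$. There is one linear vertex $v_0$, whose labels are the assignments $z\in\F_2^n$. For each clause $\chi$ and seed $r$ there is an explicit vertex, whose labels are the pairs of an element of $\Sigma$ and a satisfying assignment of the variables of $\chi$. It is joined to $v_0$ by an edge with the maps $z\mapsto(\Gamma_rz,z|_\chi)$ and the inclusion. This system has dimension at most $n\ell$ and at most $nq$ edges. It is satisfiable if $\Phi$ is.

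Suppose that $\Phi$ is unsatisfiable and $\|\mu\|_0\le K$. Let $\mu^\chi$ be the restriction of $\mu_{v_0}$ to the assignments that violate $\chi$. The defect of the edge $(\chi,r)$ is at least $\|\Gamma_r\mu^\chi\|_1$. By Lemma~\ref{lem:lossless}$(a)$,
\[
\|\mu_{v_0}\|_1\le\sum_\chi\|\mu^\chi\|_1\le2\dft(\mu).
\]
The norm at an explicit vertex is at most $\|\mu_{v_0}\|_1$ plus the defect of its edge. The system is therefore $(K,5nq)$-stable.

\emph{Iteration.} Apply Lemma~\ref{lem:reduce} for each $t_i\ge t_*$ in turn. There are $O(\log\log n)=O(\log\ell)$ steps. The degree is at most $h_0^9$ before the first step and at most $h_i^{c_0}$ after step $i$. The final number of edges and the final stability constant are thus at most $2^{c_1\sum_ia_i}$, with an absolute constant $c_1$. Since $t_i^{-1/6}\le t_{i+1}^{-1/6}/4$, we have
\[
\sum_ia_i\le2\ell t_*^{-1/6}+12\log_2n+O(\log^2\ell).
\]
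Choose first $t_*$ and then $c$ so large that both quantities are at most $K^\delta/2$.

The final dimension is less than $t_*\ell$, so all label sets and edge spaces can be listed in time $K^{O(t_*)}$. The intermediate descriptions have length $K^{O(1)}$. Let $B_0$ be the matrix of the linear map $\mu\mapsto(\phi_{e,v}\mu_v-\phi_{e,v'}\mu_{v'})_e$, and let $u_0$ be the indicator of the labels of one vertex. Then $(i)$ is stability. For $(ii)$ place a unit mass on each label of a satisfying labeling.
\end{proof}

\subsection{Amplification of the gap}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Let $\delta=\epsilon/4$, take $c$ from Proposition~\ref{prop:base}, and fix an integer $T\ge4(c+2)/\epsilon$. Let $\ell$ be the least multiple of $T$ with $\ell\ge c\log_2|\Phi|$. Put
\[
K_0=2^\ell,\qquad s=K_0^\delta,\qquad K=K_0^T .
\]
Apply Proposition~\ref{prop:base} with $K_0$, and let $N_0\le K_0^c$ be the number of columns of $B_0$. Implied constants below depend only on $\epsilon$.

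\emph{A compression map.} Use Theorem~\ref{thm:guv} with $h=2^{\ell/T}$, $m=T^2$, $n=m+1+cT$, and the least power of two $q\ge20nhm$. The family is $(K,1/20)$-lossless. Let $G=\F_q^{m+1}$. Then $q=O(h)$ and $g:=|G|/K=O(h)$. We regard $G\times[N_0]$ as a subset of $G\times\F_q^{cT}=\F_q^n$.

Fix an $\F_2$-subspace of $G\times\{0\}$ with $K$ elements. A seed that is not injective on it at least halves its size, so at most one tenth of the seeds are of this kind. Discard them. The remaining set $\A$ of seeds gives a $(K,1/10)$-lossless family. For $r\in\A$ and $i\in[N_0]$, the fibres of $\sigma\mapsto\Gamma_r(\sigma,i)$ have at most $g$ elements.

Identify $G$ with $\F_q\times\F_q^m$. For a measure $X$ on $G\times[N_0]$ define a measure $\mathcal EX$ on $G$ by $(\mathcal EX)(r,\cdot)=\Gamma_rX$ for $r\in\A$, and by zero for the other seeds. Let $\tau_j(\cdot)$ denote the $\ell_1$ distance to the $j$-sparse vectors. We claim that
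\begin{equation}\label{eq:tail}
\tau_j(X)\le\tau_j(\mathcal EX)\qquad\text{if }\|X\|_0\le K\text{ and }j\le K .
\end{equation}
Let $F$ be the support of a best $j$-term approximation of $\mathcal EX$, with sections $F_r$. Since $|\A|\ge5$, Lemma~\ref{lem:lossless}$(c)$ gives a set $\X$ with $|\X|\le j$. Let $X'$ be the restriction of $X$ to the complement of $\X$. On average over $r$, the measure $\Gamma_rX'$ has norm at least $\frac45\|X'\|_1$, of which at most $\frac35\|X'\|_1$ lies on $F_r\cup\Gamma_r(\X)$. Outside this set it equals $\Gamma_rX$. Hence $\tau_j(\mathcal EX)\ge\frac15|\A|\,\|X'\|_1\ge\tau_j(X)$.

\emph{The matrix.} The unknown is $x=(y^0,X^1,\dots,X^T)$ with $y^0\in\R^G$ and $X^t\in\R^{G\times[N_0]}$. Write $y^t=\mathcal EX^t$ and $X^t_\sigma=X^t(\sigma,\cdot)$. The entries of $Bx$ are
\[
B_0X^t_\sigma\quad\text{and}\quad u_0^TX^t_\sigma-y^{t-1}(\sigma),\qquad t\in[T],\ \sigma\in G .
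\]
Let $u$ be the indicator of the block $y^0$. There are $N=gK(1+TN_0)=O(KK_0^{c+1})$ columns. Every row and column has $O(K_0^{c+1})$ nonzero entries. Since $K_0^{c+2}\le K^{\epsilon/4}$, the bounds on $K$ and on the rows and columns hold for large $|\Phi|$. The construction takes polynomial time.

$(i)$ Let $\Phi$ be unsatisfiable and $\|x\|_0\le K$. Fix $t$, and let $\widetilde X$ be a best $K_0^t$-term approximation of $X^t$. Fewer than $K_0^{t-1}$ indices $\sigma$ have $\|\widetilde X_\sigma\|_0>K_0$. For every other $\sigma$, Proposition~\ref{prop:base} gives
\[
\|\widetilde X_\sigma\|_1\le s\|B_0\widetilde X_\sigma\|_1\le s\|B_0X^t_\sigma\|_1+s^2\|X^t_\sigma-\widetilde X_\sigma\|_1 .
\]
We also have $|y^{t-1}(\sigma)|\le|u_0^TX^t_\sigma-y^{t-1}(\sigma)|+\|X_\sigma^t\|_1$. Summing over these $\sigma$ yields
\[
\tau_{K_0^{t-1}-1}(y^{t-1})\le s\|Bx\|_1+2s^2\tau_{K_0^t}(X^t).
\]
By \eqref{eq:tail}, $\tau_{K_0^t}(X^t)\le\tau_{K_0^t-1}(y^t)$, and $\tau_{K_0^T}(X^T)=0$. Iterating, we obtain
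\[
|u^Tx|\le\tau_0(y^0)\le T(2s^2)^T\|Bx\|_1=O(K^{\epsilon/2})\|Bx\|_1 .
\]

$(ii)$ Let $\Phi$ be satisfiable. For each $\sigma\in G$, let $y^0$ be the unit mass at $\sigma$, and define recursively $X^t=y^{t-1}\otimes x_0$. This gives $|G|\le N$ nonnegative integer vectors with $Bx=0$ and $u^Tx=1$. Each step multiplies the $\ell_1$ norm by at most $sq$, so
\[
\|x\|_1\le(T+1)(sq)^T=O(K^\delta K_0).
\]
The average $\bar x$ follows the same recursion, starting from the constant $1/|G|$. By the bound on the fibres, each step multiplies the largest entry by at most $sg$. Thus
\[
\|\bar x\|_\infty\le(sg)^T/|G|=O(K^\delta K_0^{c+2}/N)=O(K^{\epsilon/2}/N).
\]
All claims follow for large $|\Phi|$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have determined the polynomial-time approximability of the SAOB up to an arbitrarily small change of exponent. The attainable factor is $\min\{L,\cond(C)\}$, and it is reached by nested groups or by plain MC. Adaptive sampling and nonlinear estimators do not remove the obstruction. An efficient method with a better general guarantee must therefore use additional structure. Geometrically growing costs are one such structure, and they make the allocation problem tractable to any accuracy.

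The lower bounds are worst-case and asymptotic in $L$. Their constants are very large, and the hard covariance matrices do not come from PDE discretizations. It remains to find conditions on the covariance under which large collections of models with similar costs can be combined efficiently.

\appendix

\section{Proof of Lemma~\ref{lem:lossless}}\label{app:lossless}

$(a)$ With $S_t=\{x:|\mu(x)|>t\}$ we have
\[
\col(\phi,\mu)=\int_0^\infty\big(|S_t|-|\phi(S_t)|\big)\,dt .
\]
This gives the first bound. The triangle inequality in each fibre gives $\|\phi\mu\|_1\ge\|\mu\|_1-2\col(\phi,\mu)$, and hence the second.

$(b)$ Let $S\subseteq V^t$ with $|S|\le R$, and let $\mu_i$ be the image of the counting measure on $S$ under the $i$th projection. For given $r$ and $i$, keep one heaviest atom of $\mu_i$ in each fibre of $\phi_r$. Delete from $S$ every element for which some component is not kept. This deletes at most $\sum_i\col(\phi_r,\mu_i)$ elements, on average at most $t\eta|S|$. The componentwise map is injective on the rest.

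$(c)$ Start with $\X=\emptyset$, and add elements that violate the conclusion one at a time. Each addition increases $\avg_r|F_r\cup\phi_r(\X)|$ by at most $2/5$. As long as $|\X|\le R$, it follows that $\frac9{10}|\X|\le f+\frac25|\X|$, that is, $|\X|\le2f$. Since $2f+1\le R$, this bound persists until the process stops. \qed

\section{Proof of Lemma~\ref{lem:glue}}\label{app:glue}

For a family $\nu=(\nu_P)$ of measures on the planes write
\[
\Delta(\nu)=\avg_{PP'}\big\|\nu_P|_{PP'}-\nu_{P'}|_{PP'}\big\|_1 .
\]
We first treat indicator functions of sets.

\medskip\noindent\emph{Claim.} Let $S_P$ be subsets of the plane spaces with $|S_P|\le2K$ and $\sigma=\avg_P|S_P|>0$. If $\Delta((1_{S_P})_P)\le5\eta\sigma$, then some $x\in Q$ has $x|_P\in S_P$ for at least $3/5$ of the planes.

\medskip\noindent\emph{Step 1: matching elements.} Consider a point given by planes $P_1,P_2,P_3$, one for each axis. Call $f\in S_{P_1}$ \emph{good} at this point if the following two conditions hold.
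\begin{itemize}
\item For $i=2,3$, exactly one $f_i\in S_{P_i}$ agrees with $f$ on the line $P_1P_i$.
\item The elements $f_2$ and $f_3$ agree on the line $P_2P_3$.
\end{itemize}
Let $I$ be the sum over $i$ of $|S_{P_i}|$ minus the size of its image at the point. Let $D$ be the sum of the $\ell_1$ discrepancies of the images of the indicators on the three lines.

Call a value $y$ at the point \emph{exceptional} if it has two preimages in one of the sets $S_{P_i}$, or if on one of the lines the two images differ at a value that restricts to $y$. The images are integer-valued, so there are at most $I+D$ exceptional values.

Suppose that $f\in S_{P_1}$ restricts to a value $y$ that is not exceptional. Then for $i=2,3$ some $f_i\in S_{P_i}$ agrees with $f$ on $P_1P_i$, and it is the only element of $S_{P_i}$ that restricts to $y$. Some element of $S_{P_3}$ agrees with $f_2$ on $P_2P_3$. It restricts to $y$, so it is $f_3$. Thus $f$ is good, and at most $2I+D$ elements of $S_{P_1}$ are not good.

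Restriction from a plane to a point is $(2K,2\eta)$-lossless. Averaged over all points, $I$ is therefore at most $6\eta\sigma$, and $D$ is at most $15\eta\sigma$. After permuting the axes we may assume $\avg_{P_1}|S_{P_1}|\ge\sigma$. Then there are $P_1$ and $f\in S_{P_1}$ such that the set
\[
\mathcal G=\{(b,c)\in\A^2:\ f\text{ is good at }P_1,(2,b),(3,c)\}
\]
has density at least $1-27\eta$. By \eqref{eq:eta} this is at least $1-1/(100k)$. By the uniqueness in the first condition, $f_2$ depends only on $b$ and $f_3$ only on $c$. We have found elements $f_b\in S_{(2,b)}$ and $f'_c\in S_{(3,c)}$ that agree on their common line for all $(b,c)\in\mathcal G$.

\medskip\noindent\emph{Step 2: interpolation.} Losslessness for the set $\{0,z\}$ shows that a nonzero $z\in\F^k$ lies in the kernel of at most a fraction $2\eta$ of the maps $\Theta_b$. Hence any set of at least half of the seeds is jointly injective.

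Let $\mathcal B$ be the set of $b$ such that $(b,c)\in\mathcal G$ for at least a fraction $1-1/(10k)$ of the $c$. By Markov's inequality, $\mathcal B$ has density at least $9/10$. Choose $\mathcal B_0\subseteq\mathcal B$ with at most $k$ elements such that $\Theta_0=(\Theta_b)_{b\in\mathcal B_0}$ is injective. The set $\mathcal C=\{c:\mathcal B_0\times\{c\}\subseteq\mathcal G\}$ has density at least $9/10$.

For $c\in\mathcal C$, applying $\Theta_c$ along the third axis of $(f_b)_{b\in\mathcal B_0}$ gives the same result as applying $\Theta_0$ along the second axis of $f'_c$. Pass to the quotient by the range of $\Theta_0$ on the second axis. The class of $(f_b)_{b\in\mathcal B_0}$ is annihilated by every $\Theta_c$ with $c\in\mathcal C$, so it is zero. Hence some $x\in Q$ has $x|_{(2,b)}=f_b$ for all $b\in\mathcal B_0$.

Injectivity of $\Theta_0$ now gives $x|_{(3,c)}=f'_c$ for all $c\in\mathcal C$. For $b\in\mathcal B$, the elements $x|_{(2,b)}$ and $f_b$ have the same image under $\Theta_c$ for all $c\in\mathcal C$ with $(b,c)\in\mathcal G$. These seeds have density at least $4/5$, so $x|_{(2,b)}=f_b$. Thus $x|_P\in S_P$ for $9/10$ of the planes of each of two axes. This proves the claim.

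\medskip\noindent\emph{Step 3: passage to measures.} Apply Lemma~\ref{lem:lossless}$(c)$ to the restrictions from $Q$ to all planes, with $F_P=\supp\mu_P$. The resulting set $\X$ has $|\X|\le\sum_P\|\mu_P\|_0\le K$. Among the measures supported in $\X$, let $\mu$ minimize $\avg_P\|\mu_P-\mu|_P\|_1$. Put $\nu_P=\mu_P-\mu|_P$ and $\bar\nu=\avg_P\|\nu_P\|_1$. Then $\|\nu_P\|_0\le2K$ and $\Delta(\nu)=\Delta((\mu_P)_P)$. Suppose, for a contradiction, that $\Delta(\nu)<\eta\bar\nu$.

For a measure $\lambda$ define $S^t(\lambda)=\{\lambda>t\}$ if $t>0$, and $S^t(\lambda)=\{\lambda<t\}$ if $t<0$. Then
\[
\int_\R\|1_{S^t(\lambda)}-1_{S^t(\lambda')}\|_1\,dt=\|\lambda-\lambda'\|_1 .
\]
Given a map $\phi$, let $\lambda'$ retain one heaviest atom of $\lambda$ in each fibre. Then $\phi1_{S^t(\lambda')}=1_{S^t(\phi\lambda')}$ and $\|\lambda-\lambda'\|_1=\col(\phi,\lambda)$. Therefore
\[
\int_\R\|\phi1_{S^t(\lambda)}-1_{S^t(\phi\lambda)}\|_1\,dt\le2\col(\phi,\lambda).
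\]
Apply this to both planes of every line, and use Lemma~\ref{lem:lossless}$(a)$. With $S_P^t=S^t(\nu_P)$ we obtain
\[
\int_\R\Delta\big((1_{S^t_P})_P\big)\,dt\le\Delta(\nu)+4\eta\bar\nu<5\eta\bar\nu=5\eta\int_\R\avg_P|S^t_P|\,dt .
\]
The claim thus applies at some level $t\ne0$. It gives $x\in Q$ with $x|_P\in S_P^t$ for at least $3/5$ of the planes. Since $\supp\nu_P\subseteq F_P\cup\X|_P$, the choice of $\X$ forces $x\in\X$.

Now add the mass $t$ to $\mu$ at $x$. This lowers $\|\nu_P\|_1$ by $|t|$ on at least $3/5$ of the planes and raises it by at most $|t|$ on the others, contradicting minimality. Hence $\bar\nu\le\eta^{-1}\Delta(\nu)$. \qed

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

\emph{Construction.} We use the objects of Section~\ref{sec:cube}. By the bound on the dimension, every $Y_e$ embeds linearly in $\F_q^h$, so that $\Gamma_\rho$ is defined on it for $\rho\in\F_q$. Every linear label space $X_v$ can be identified with a subspace of $\Sigma^{[k]^3}$ defined by the vanishing of certain bits. This subspace is a product $\prod_{\mathbf j}X_{v,\mathbf j}$ over the positions $\mathbf j\in[k]^3$.

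Take one copy of the cube for each triple $\gamma=(v,e,\rho)$, where $v$ is a linear vertex, $e$ is an edge at $v$, and $\rho\in\F_q$. By linearity we can write $\Gamma_\rho\phi_{e,v}(z)=\sum_{\mathbf j}\psi_{\gamma,\mathbf j}(z_{\mathbf j})$ with $\F_2$-linear maps $\psi_{\gamma,\mathbf j}$. Define the embedding
\[
\iota_\gamma:X_v\to Q,\qquad\iota_\gamma(z)=\big(z_{\mathbf j},\ \psi_{\gamma,\mathbf j}(z_{\mathbf j})\big)_{\mathbf j}.
\]
Call an entry at position $\mathbf j$ \emph{valid} if it has this form with $z_{\mathbf j}\in X_{v,\mathbf j}$. An array lies in the range of $\iota_\gamma$ exactly when all its entries are valid.

For $j\in[k]$, the restriction of an array to the plane $(1,(r,j))$ contains an unchanged copy of the slice $j_1=j$. The restriction to $P_*=(1,(0,0))$ contains the sums along the first axis. From these we can compute the sum of the second components of all entries, which we call the \emph{output}. The output of $\iota_\gamma(z)$ is $\Gamma_\rho\phi_{e,v}(z)$.

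The system $\mathcal M'$ keeps the explicit vertices and has a linear vertex $(\gamma,P)$ for every cube and plane. Its label space is the space of the plane $P$. For $P=(1,(r,j))$ with $j\in[k]$, we restrict it to the $\F_2$-subspace in which the copy of the slice has only valid entries. There are three kinds of edges.
\begin{itemize}
\item[(E1)] Within each cube, two planes with different axes are compared by their restrictions to the common line.
\item[(E2)] The cubes belonging to one vertex $v$ are arranged in a path. For consecutive cubes $\gamma,\gamma'$ and each plane $P$ of the first axis, the vertices $(\gamma,P)$ and $(\gamma',P)$ are compared by their projections to the first component of $\Sigma^2$.
\item[(E3)] For each old edge $e=vv'$ and each $\rho$, the vertices $((v,e,\rho),P_*)$ and $((v',e,\rho),P_*)$ are compared by their outputs. If $v'$ is explicit, we use $v'$ itself with the map $\Gamma_\rho\phi_{e,v'}$.
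\end{itemize}
There are at most $2qE$ cubes, and $|\A|\le h^{10}$. A linear vertex has degree at most $2|\A|+3$. A plane space has $\F_2$-dimension $16m(8m+1)k^2\log_2h$, and the edge spaces are no larger. This proves $(a)$. If $(x_v)$ satisfies $\mathcal M$, the labels $\iota_\gamma(x_v)|_P$, together with the old labels at explicit vertices, satisfy $\mathcal M'$. This proves $(b)$.

\medskip\noindent\emph{Stability.} Let $\mu'$ be a family for $\mathcal M'$ with $\|\mu'\|_0\le K$ and defect $\xi$. We write $\lesssim$ for an inequality up to a factor $(hD)^c$ with an absolute constant $c$.

By (E1) and Lemma~\ref{lem:glue}, there are measures $\widetilde\mu_\gamma$ on $Q$ with
\[
\|\widetilde\mu_\gamma\|_0\le\sum_P\|\mu'_{\gamma,P}\|_0,\qquad
\sum_{\gamma,P}\big\|\mu'_{\gamma,P}-\widetilde\mu_\gamma|_P\big\|_1\lesssim\xi .
\]
Let $\widetilde\mu_\gamma^{\,j}$ be the restriction of $\widetilde\mu_\gamma$ to the arrays with an invalid entry in slice $j$. For $P=(1,(r,j))$, its image is the part of $\widetilde\mu_\gamma|_P$ outside the label space of $(\gamma,P)$. There $\mu'_{\gamma,P}$ vanishes. Lemma~\ref{lem:lossless}$(a)$, applied with varying $r$, gives $\sum_{\gamma,j}\|\widetilde\mu_\gamma^{\,j}\|_1\lesssim\xi$. Removing all arrays with an invalid entry leaves a measure $\iota_\gamma\mu_\gamma$, where $\mu_\gamma$ is a measure on $X_v$, and
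\begin{equation}\label{eq:close1}
\sum_{\gamma,P}\big\|\mu'_{\gamma,P}-(\iota_\gamma\mu_\gamma)|_P\big\|_1\lesssim\xi .
\end{equation}

The first component of $\iota_\gamma(z)|_P$ does not depend on $\gamma$. As $P$ runs over the planes of the first axis, these maps form a $(2K,\eta)$-lossless family on $X_v$. For consecutive cubes, $\mu_\gamma-\mu_{\gamma'}$ has at most $K$ atoms. By (E2), \eqref{eq:close1} and Lemma~\ref{lem:lossless}$(a)$, the sum of $\|\mu_\gamma-\mu_{\gamma'}\|_1$ over all consecutive pairs is $\lesssim\xi$. Let $\mu_v$ be the measure $\mu_\gamma$ of the first cube of $v$. Each path has at most $qD$ cubes, so
\begin{equation}\label{eq:close2}
\sum_{\gamma=(v,e,\rho)}\ \sum_P\big\|\mu'_{\gamma,P}-(\iota_\gamma\mu_v)|_P\big\|_1\lesssim\xi .
\end{equation}

At explicit vertices put $\mu_v=\mu'_v$. This defines a family $\mu$ for $\mathcal M$ with $\|\mu\|_0\le\|\mu'\|_0\le K$. By (E3) and \eqref{eq:close2},
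\[
\sum_{e=vv'}\sum_\rho\big\|\Gamma_\rho(\phi_{e,v}\mu_v-\phi_{e,v'}\mu_{v'})\big\|_1\lesssim\xi .
\]
Each measure in parentheses has at most $K$ atoms, so Lemma~\ref{lem:lossless}$(a)$ gives $\dft(\mu)\lesssim\xi$. Stability of $\mathcal M$ yields $\|\mu\|_1\lesssim\Lambda\xi$. Finally, each linear vertex of $\mathcal M$ gives rise to at most $3qD|\A|$ new vertices, and \eqref{eq:close2} shows that $\|\mu'\|_1\lesssim\|\mu\|_1+\xi\lesssim\Lambda\xi$. This proves $(c)$. \qed

\begin{thebibliography}{99}\small

\bibitem{AK} E.~Amaldi and V.~Kann, \emph{On the approximability of minimizing nonzero variables or unsatisfied relations in linear systems}, Theoret. Comput. Sci., 209 (1998), pp.~237--260.

\bibitem{ABSS} S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk, \emph{The hardness of approximate optima in lattices, codes, and systems of linear equations}, J. Comput. System Sci., 54 (1997), pp.~317--331.

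\bibitem{AS} S.~Arora and S.~Safra, \emph{Probabilistic checking of proofs: a new characterization of NP}, J. ACM, 45 (1998), pp.~70--122.

\bibitem{AxS} K.~Axiotis and M.~Sviridenko, \emph{Sparse convex optimization via adaptively regularized hard thresholding}, J. Mach. Learn. Res., 22 (2021).

\bibitem{BGIKS} R.~Berinde, A.~C. Gilbert, P.~Indyk, H.~Karloff, and M.~J. Strauss, \emph{Combining geometry and combinatorics: a unified approach to sparse signal recovery}, in Proc. 46th Allerton Conference, 2008, pp.~798--805.

\bibitem{CI} M.~Cheraghchi and P.~Indyk, \emph{Nearly optimal deterministic algorithm for sparse Walsh--Hadamard transform}, ACM Trans. Algorithms, 13 (2017).

\bibitem{MultiPPI} C.~Cowen-Breen, A.~Agarwal, S.~Bates, W.~W. Cohen, J.~Eisenstein, A.~Globerson, and A.~Fisch, \emph{Multiple-prediction-powered inference}, arXiv:2603.27414, 2026.

\bibitem{CWW} M.~Croci, K.~E. Willcox, and S.~J. Wright, \emph{Multi-output multilevel best linear unbiased estimators via semidefinite programming}, Comput. Methods Appl. Mech. Engrg., 413 (2023).

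\bibitem{DKRS} I.~Dinur, G.~Kindler, R.~Raz, and S.~Safra, \emph{Approximating CVP to within almost-polynomial factors is NP-hard}, Combinatorica, 23 (2003), pp.~205--243.

\bibitem{Dixon} T.~Dixon, A.~Gorodetsky, J.~Jakeman, A.~Narayan, and Y.~Xu, \emph{Optimally balancing exploration and exploitation to automate multi-fidelity statistical estimation}, arXiv:2505.09828, 2025.

\bibitem{FKT} D.~Foster, H.~Karloff, and J.~Thaler, \emph{Variable selection is hard}, in Proc. 28th Conference on Learning Theory, 2015, pp.~696--709.

\bibitem{Gao} S.~Gao, \emph{Mathematics and efficiency of Song's CVP hardness reduction}, arXiv:2610.39211, 2026.

\bibitem{Giles} M.~B. Giles, \emph{Multilevel Monte Carlo methods}, Acta Numer., 24 (2015), pp.~259--328.

\bibitem{GGEJ} A.~A. Gorodetsky, G.~Geraci, M.~S. Eldred, and J.~D. Jakeman, \emph{A generalized approximate control variate framework for multifidelity uncertainty quantification}, J. Comput. Phys., 408 (2020), 109257.

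\bibitem{GJE} A.~A. Gorodetsky, J.~D. Jakeman, and M.~S. Eldred, \emph{Grouped approximate control variate estimators}, arXiv:2402.14736, 2024.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, Berlin, 1988.

\bibitem{GUV} V.~Guruswami, C.~Umans, and S.~Vadhan, \emph{Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes}, J. ACM, 56 (2009), article 20.

\bibitem{HS} I.~M. Hair and A.~Sahai, \emph{Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more}, arXiv:2612.12869, 2026.

\bibitem{LMW} H.~Lin, V.~Mirrokni, and D.~P. Woodruff, \emph{The condition-number barrier in sparse least squares}, arXiv:2608.02588, 2026.

\bibitem{Nat} B.~K. Natarajan, \emph{Sparse approximate solutions to linear systems}, SIAM J. Comput., 24 (1995), pp.~227--234.

\bibitem{PWG} B.~Peherstorfer, K.~Willcox, and M.~Gunzburger, \emph{Optimal model management for multifidelity Monte Carlo estimation}, SIAM J. Sci. Comput., 38 (2016), pp.~A3163--A3194.

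\bibitem{RQ} A.~Rex and E.~Qian, \emph{Analytically optimal sample allocations for nested multivariate multifidelity control variate estimators}, arXiv:2610.19371, 2026.

\bibitem{SU20} D.~Schaden and E.~Ullmann, \emph{On multilevel best linear unbiased estimators}, SIAM/ASA J. Uncertain. Quantif., 8 (2020), pp.~601--635.

\bibitem{SU21} D.~Schaden and E.~Ullmann, \emph{Asymptotic analysis of multilevel best linear unbiased estimators}, arXiv:2012.03658, 2020.

\bibitem{Shoup} V.~Shoup, \emph{New algorithms for finding irreducible polynomials over finite fields}, Math. Comp., 54 (1990), pp.~435--447.

\bibitem{SS} M.~Sipser and D.~A. Spielman, \emph{Expander codes}, IEEE Trans. Inform. Theory, 42 (1996), pp.~1710--1722.

\bibitem{Zuck} D.~Zuckerman, \emph{On unapproximable versions of NP-complete problems}, SIAM J. Comput., 25 (1996), pp.~1293--1304.

\end{thebibliography}
\end{document}
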